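\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}[1][Proof]{\par\noindent\emph{#1:} }{\hspace*{\fill}$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ef}{E_{\mathrm{free}}}
\newcommand{\Eb}{E_{\mathrm{b}}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\Large\bf Sharp decay of the ground state of the Nelson Hamiltonian\\
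in position and in boson number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ground state of a quantum particle interacting with a scalar Bose field, at
arbitrary coupling, with or without ultraviolet cutoff. For external potentials that have a limit at
infinity we determine the exact exponential decay rate of the particle density. It is always strictly
larger than the Agmon rate given by the ionization threshold. For a rotation invariant field and a short
range or Coulomb potential we prove upper and lower bounds that differ only by a constant factor.
We also find the tail of the boson number distribution, including its first correction.
\end{abstract}

\section{Introduction}\label{S1}

For a Schr\"odinger operator whose potential vanishes at infinity, the decay of the ground state is
governed by a single number. If $\Eb$ is the binding energy, the rate is $\sqrt{2\Eb}$. Weighted energy
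estimates give the upper bound, and path integrals show that nothing better is true \cite{CS81}. When
the particle is coupled to a quantized field the energy estimates survive, but they do not see that the
particle has to carry a cloud of bosons along as it tunnels.

Here we study this effect in the Nelson model. Let $\Psi$ be its ground state, regarded as a Fock space
valued function of the particle position $x$. Betz, Hiroshima, L\H{o}rinczi, Minlos and Spohn
\cite{BHLMS} expressed ground state expectations as averages over particle paths. Among the
consequences were a pointwise bound $\|\Psi(x)\|\le De^{-\delta|x|}$ with some $\delta>0$, and a Poisson
type bound on the probability $p_n$ of finding $n$ bosons. Griesemer \cite{Gr04} obtained every rate below
$\sqrt{2\Eb}$ in the $L^2$ sense, where $\Eb$ is the distance to the ionization threshold. Hiroshima and
Matte \cite{HM22} proved the same pointwise and without ultraviolet cutoff. For confining potentials they
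also found asymptotically matching lower bounds \cite{HM25}; see \cite{HT26} for lower bounds in the
Pauli-Fierz model. Matching bounds for decaying potentials are pointed out in \cite[Section 1.1]{HM25} as
an apparently more difficult problem.

We solve this problem for the Nelson model, with and without ultraviolet cutoff. The decay is governed by
a convex function $\Lambda(\mu)$, which may be thought of as minus the energy of the dressed particle at
the imaginary momentum $i\mu$. If $V$ vanishes at infinity, $E$ is the ground state energy and $\Eb>0$, then
\[
\log\|\Psi(x)\|=-\max\{\mu\cdot x:\Lambda(\mu)\le -E\}+o(|x|)
\]
(Theorem \ref{rate}). This rate is strictly larger than $\sqrt{2\Eb}$ at every nonzero coupling. If the
field is rotation invariant and $V(x)=-\lambda/|x|+O(|x|^{-1-\delta})$, we obtain the much finer estimate
\[
c^{-1}\le \|\Psi(x)\|\;|x|^{\frac{d-1}{2}-\frac{\lambda}{b}}\,e^{m|x|}\le c\qquad(|x|\ge1),
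\]
where $m$ is the radius of the sphere $\{\Lambda=-E\}$ and $b$ is the slope of $\Lambda$ there
(Theorem \ref{prefactor}).

The same representation of $\Psi$ yields the tail of the boson number. With a cutoff, and for a bound
particle, we show that $p_n=(C_\varrho^n/n!)\exp(-(\kappa+o(1))\sqrt n)$, where $C_\varrho$ is the constant
of \cite{BHLMS} and $\kappa$ is explicit (Theorem \ref{numC}). Without cutoff the tail is not of Poisson
type: $(n!\,p_n)^{1/n}$ equals an explicit multiple of $\log n-\log\log n$, up to a bounded error
(Theorem \ref{numR}).

The main tool is a pathwise estimate. The interaction between the past and the future of a path is bounded
by a functional of one unit time interval, which may be taken on either side of the cut. It allows us to
construct Gibbs measures with a drift and to stop them at hitting times. No expansion is needed, and hence
neither a small coupling constant nor a boson mass. The resulting picture is familiar from Lyapunov exponents
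of Brownian motion in random potentials \cite{Sz98} and from the Ornstein-Zernike theory of self-interacting
walks \cite{IV08}, although we use no results from these theories. Sections \ref{S2} to \ref{S5} set up the
framework. The bounds are proved, and compared with earlier ones, in Section \ref{S6}.

We keep the infrared condition of \cite{BHLMS} throughout. For relativistic bosons it is necessary for the
existence of a ground state in Fock space \cite{HM22}. Non-Fock representations are not treated.

\section{The Hamiltonian in Fock space}\label{S2}

Let $\F$ be the symmetric Fock space over $L^2(\R^d)$, with vacuum $\Omega$ and exponential vectors
$\Ex(f)=\bigoplus_n f^{\otimes n}/\sqrt{n!}$, so that $\langle\Ex(f),\Ex(f')\rangle=e^{\langle f,f'\rangle}$.
The Nelson Hamiltonian acts in $L^2(\R^d;\F)$ as
\begin{equation}\label{Ham}
H=-\tfrac12\Delta+V+d\Gamma(\om)+a(v_x)+a^*(v_x),\qquad v_x(k)=e^{-ik\cdot x}v(k),\quad
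v=\frac{\hat\varrho}{\sqrt{2\om}} .
\end{equation}
Here $V=V^+-V^-$ with $V^-\ge0$ in the Kato class and $V^+\ge0$ locally in the Kato class \cite{Si82}. The
dispersion $\om$ is even and almost everywhere positive, and $\hat\varrho(-k)=\overline{\hat\varrho(k)}$. We put
$d\nu=|v(k)|^2dk$ and consider two cases.
\begin{itemize}
\item[(C)] \emph{The model with cutoff.} We have $0<\nu(\R^d)<\infty$ and
$C_\varrho=\int\om^{-2}d\nu<\infty$. This is the setting of \cite{BHLMS}.
\item[(R)] \emph{The renormalized model.} We have $d=3$, $\om(k)=(k^2+m_0^2)^{1/2}$ with $m_0\ge0$, and
$0\le\hat\varrho\le g$ with $\hat\varrho=g>0$ outside a compact set. Moreover
$\int_{|k|\le1}\om^{-2}d\nu<\infty$. To define $H$, one replaces $v$ by $1_{\{|k|\le K\}}v$ in (\ref{Ham}),
adds $E_K=\int_{|k|\le K}(\om+k^2/2)^{-1}d\nu$, and takes the norm resolvent limit $K\to\infty$
\cite{Ne64,MM18}.
\end{itemize}
Statements refer to both cases unless we say otherwise. We write $E=\inf\operatorname{spec}H$, and $\Ef$ for
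the same quantity when $V=0$.

\medskip\noindent
{\bf Standing assumption:} $H$ has a normalized ground state $\Psi$.
\medskip

If $V$ tends to $\alpha$ at infinity, the ionization threshold is $\alpha+\Ef$. The binding condition
$E<\alpha+\Ef$ is the usual hypothesis in existence theorems for $\Psi$. It holds, for example, if
$-\frac12\Delta+V$ has an eigenvalue below $\alpha$; see \cite{GLL01,HM22}.

The semigroup $e^{-tH}$ improves positivity in the Schr\"odinger representation of $\F$ \cite{BHLMS,MM18}.
Thus $\Psi$ is unique, and its phase can be chosen so that $\langle\Psi,f\otimes\Omega\rangle>0$ for all
strictly positive $f\in L^2(\R^d)$. The particle density is $\|\Psi(x)\|^2$. With $\Psi^{(n)}$ the $n$-boson
component of $\Psi$, we put
\[
u(x)=\langle\Omega,\Psi(x)\rangle,\qquad p_n=\int\|\Psi^{(n)}(x)\|^2\,dx .
\]
The letter $c$ denotes finite positive constants that may change from line to line, and $X\asymp Y$ means
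$c^{-1}Y\le X\le cY$.

\section{The semigroup in function space}\label{S3}

Let $\PP_x$ be the law of Brownian motion $(q_t)_{t\ge0}$ started at $x$, with expectation $\E_x$, filtration
$(\B_t)$ and shifts $(\theta_sq)_t=q_{s+t}$. All path measures below are absolutely continuous with respect
to $\PP_x$ on each $\B_t$. For $t\in[0,\infty]$ define
\[
F_t(k)=v(k)\int_0^te^{-\om(k)s-ik\cdot q_s}\,ds,\qquad F=F_\infty .
\]
In case (C) the effective action is
\[
A_t=\int_0^tds\int_0^sdr\int\cos\big(k\cdot(q_s-q_r)\big)\,e^{-\om(k)(s-r)}\,d\nu(k)\ \ge0 .
\]
In case (R) it is the limit of $A^{(K)}_t-tE_K$, where $A^{(K)}$ is the action with cutoff $K$. The limit
exists locally uniformly in $t$, in probability; see the Appendix. In both cases $A_t$ is continuous in $t$
and depends only on the increments of the path. It is invariant under $q\mapsto-q$ and under time reversal
of $[0,t]$.

Put $S_t=A_t-\int_0^t(V(q_s)-E)\,ds$. For $f\in L^2(\R^d)$ and $t>0$ the Feynman-Kac-Nelson formula reads
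\begin{equation}\label{FK}
\big(e^{-t(H-E)}f\otimes\Omega\big)(x)=\E_x\big[e^{S_t}f(q_t)\,\Ex(-F_t)\big].
\end{equation}
Its right hand side is continuous in $x$, and $e^{-tH}$ is bounded from $L^2(\R^d;\F)$ to
$L^\infty(\R^d;\F)$. In case (R) these facts are due to Matte and M{\o}ller \cite{MM18}; see
\cite[Proposition 2.1 and Lemma 2.2]{HM25}. In case (C), formula (\ref{FK}) is the Gaussian integration in the
proof of \cite[Theorem 5.1]{BHLMS}. The $L^\infty$ bound then follows from the diamagnetic inequality
\cite[Proposition 6.7]{BHLMS} and \cite{Si82}, and continuity follows as in \cite{HM25} by approximating $V$
with continuous functions. We also use without further mention that
$\sup_x\E_x\exp(\int_0^tW(q_s)ds)\le ce^{ct}$ for $W$ in the Kato class \cite{Si82}.

The next lemma is our substitute for the Markov property.

\begin{Lemma}\label{cutlemma}
There is a functional $\Theta\ge0$ of the increments of $q$ on $[0,1]$, with $\E_0e^{p\Theta}<\infty$ for all
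$p$, such that the following holds almost surely. We have $\sup_{t\le1}|A_t|\le\Theta$ and
$\sup_{t\le\infty}\|F_t\|^2\le\Theta$. For every stopping time $\sigma$, on $\{\sigma<\infty\}$,
\begin{equation}\label{cut}
|A_{\sigma+t}-A_\sigma-A_t\circ\theta_\sigma|\le\Theta\circ\theta_\sigma\qquad(t\ge0).
\end{equation}
If $\sigma\ge1$ is deterministic, the right hand side may be replaced by $\Theta\circ\theta_{\sigma-1}$.
If $\om$ and $\nu$ are rotation invariant, so is $\Theta$. In case (C), $\Theta$ is a constant. In case (R)
there is $c_0>0$ with
\begin{equation}\label{UVtail}
\E_0\exp\big(c_0K\,\|1_{\{|k|>K\}}F_1\|^2\big)\le2\qquad(K\ge1).
\end{equation}
\end{Lemma}

\begin{Proof}
Let $\vartheta(k)=\sup_{t\le1}|\int_0^te^{-\om s-ik\cdot q_s}ds|$, and let $\tilde\vartheta(k)$ be the same
quantity for the path $s\mapsto q_{1-s}$. Put
\[
\Theta=\sup_{t\le1}|A_t|+\int\Big(\vartheta+\tilde\vartheta+\frac{e^{-\om}}{\om}\Big)\frac{d\nu}{\om}.
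\]
The difference in (\ref{cut}) equals
\begin{equation}\label{cross}
\int\Big(\int_0^\sigma e^{-\om(\sigma-r)+ik\cdot q_r}dr\Big)
\Big(\int_0^te^{-\om s-ik\cdot q_{\sigma+s}}ds\Big)\,d\nu(k).
\end{equation}
In case (R) this holds first with a cutoff, since the counterterms cancel, and then in the limit. Each bracket
is at most $1/\om$ in modulus. The second is also at most $\vartheta\circ\theta_\sigma+e^{-\om}/\om$, and for
$\sigma\ge1$ the first is at most $\tilde\vartheta\circ\theta_{\sigma-1}+e^{-\om}/\om$. Using the trivial bound
on one bracket and the refined bound on the other gives both versions of (\ref{cut}). The bound on $\|F_t\|^2$
follows in the same way. In case (C), $\Theta$ is bounded and we replace it by its supremum. The moment bounds
in case (R) are proved in the Appendix.
\end{Proof}

Applying one version of (\ref{cut}) at time $s$ and the other at time $s+1$, we get
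\begin{equation}\label{gap}
|A_{s+1+t}-A_s-A_t\circ\theta_{s+1}|\le3\,\Theta\circ\theta_s\qquad(s,t\ge0).
\end{equation}
The variables $A_s$, $\Theta\circ\theta_s$ and $A_t\circ\theta_{s+1}$ are independent. Therefore, once the
increments on $[s,s+1]$ are integrated out, the weight $e^{A}$ factorizes up to constants.

\section{Gibbs measures with a drift}\label{S4}

In this section the external potential plays no role, and all constants are locally uniform in
$\mu\in\R^d$. Consider the partition function $Z_t(\mu)=\E_0\,e^{A_t+\mu\cdot q_t}$.

\begin{Proposition}\label{free}
The limit $\Lambda(\mu)=\lim_{t\to\infty}t^{-1}\log Z_t(\mu)$ exists, and $Z_t(\mu)\asymp e^{t\Lambda(\mu)}$
for $t\ge0$. The function $\Lambda$ is convex and even, it tends to infinity with $|\mu|$, and
$\Lambda(0)=-\Ef$.
\end{Proposition}

\begin{Proof}
By (\ref{gap}), $Z_{s+1+t}\asymp Z_sZ_t$. Hence the locally bounded function $z(t)=\log Z_{t-1}$, $t\ge1$,
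satisfies $|z(s+t)-z(s)-z(t)|\le c$. Fekete's lemma, applied to $z+c$ and $z-c$, shows that the limit exists
and that $|z(t)-t\Lambda|\le c$. Convexity and evenness are inherited from $\log Z_t$. By Lemma
\ref{cutlemma}, $A_n\ge-2\sum_{j<n}\Theta\circ\theta_j$. Thus
$\Lambda(\mu)\ge\log\E_0e^{\mu\cdot q_1-2\Theta}$, which tends to infinity.

Now let $V=0$ and $f(x)=(1+|x|)^{-d}$. The semigroup preserves positivity, and the vectors dominated by
multiples of $f\otimes\Omega$ are dense. So $-\Ef$ is the exponential growth rate of
$\langle f\otimes\Omega,e^{-tH}f\otimes\Omega\rangle=\E_0[e^{A_t}(f*f)(q_t)]$. We have
$c^{-1}f\le f*f\le c$, and $\E_0[e^{A_t};|q_t|>t^2]\le ce^{ct-t^2/c}$ by Chebyshev's inequality. This growth
rate is therefore $\Lambda(0)$.
\end{Proof}

Put
\[
D^\mu_t=\exp\big(A_t+\mu\cdot(q_t-q_0)-t\Lambda(\mu)\big).
\]
Proposition \ref{free} and (\ref{gap}) with $s=0$ give
\begin{equation}\label{Dtheta}
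\E_0\big[D_t^\mu e^{p\Theta}\big]\asymp1\qquad(t\ge0)
\end{equation}
for each $p\in\R$. For $t\le1$ this follows directly from $|A_t|\le\Theta$.

\begin{Theorem}\label{drift}
$\Lambda$ is continuously differentiable. For each $\mu$ there is a probability measure $Q^\mu$ on paths
starting at $0$ with the following properties.
\begin{itemize}
\item[a)] For every stopping time $\sigma$, the density of $Q^\mu$ with respect to $\PP_0$ on
$\B_\sigma\cap\{\sigma<\infty\}$ is $\asymp D^\mu_\sigma$, with constants independent of $\sigma$.
\item[b)] For some $\beta\in(0,1)$ we have $\sup_{t\ge0}(1+t)^{-\beta}|q_t-t\nabla\Lambda(\mu)|<\infty$,
$Q^\mu$-almost surely.
\end{itemize}
\end{Theorem}

The construction follows Bowen's construction of equilibrium states \cite{Bo74}. Differentiability of the
free energy under such factorization properties is known in the context of quasi-Bernoulli measures
\cite{He98}, and the doubling argument for the variance is a standard device for mixing sequences.
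\medskip

\begin{Proof}
a) Consider the probability measure proportional to $D^\mu_{2N}\,d\PP_0$, and let $1\le j\le N$ and
$t\le N-1$. Integrating out the intervals $[j-1,j]$ and $[j+t,j+t+1]$ with (\ref{gap}), we see that the law of
$(q_{j+s}-q_j)_{s\le t}$ has density $\asymp D_t^\mu$. Average these laws over $j=1,\dots,N$. The averaged
densities, divided by $D^\mu_t$, converge weak-$*$ in $L^\infty$ along a subsequence of $N$, simultaneously
for all integers $t$. The limits are consistent and define a probability measure $Q^\mu$. Its increments are
stationary under integer shifts, and its density on $\B_T$ is $\asymp D_T^\mu$ for integer $T$. By
(\ref{cut}), (\ref{Dtheta}) and the strong Markov property, $\E_0[D^\mu_T|\B_\sigma]\asymp D^\mu_\sigma$ on
$\{\sigma\le T\}$. This proves a).

b) Let $b(\mu)=\int q_1\,dQ^\mu$, $\zeta_t=q_t-tb(\mu)$ and $s_n=\|\zeta_n\|_2$, with norms taken in
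$L^2(Q^\mu)$. The vectors $\xi=\zeta_n$ and $\xi'=\zeta_{2n+1}-\zeta_{n+1}$ are centred and have the same law.
By a) and (\ref{gap}), their joint law dominates $\delta$ times the product of the marginals, with $\delta>0$
independent of $n$. Hence $\|\xi-\xi'\|_2^2\ge2\delta s_n^2$, and so
$\|\xi+\xi'\|_2^2\le(4-2\delta)s_n^2$. It follows that $s_{2n}\le2^\gamma s_n+2s_1$ for some
$\gamma\in(\frac12,1)$. Therefore
\begin{equation}\label{var}
s_n\le cn^\gamma\qquad(n=2^j),
\end{equation}
with $c$ and $\gamma$ locally uniform in $\mu$. Every interval $[0,t]\subset[0,2^j]$ consists of at most one
dyadic interval of each length $2^i$, $0\le i\le j$, and a part of a unit interval. Thus
\[
\Big\|\sup_{t\le2^j}|\zeta_t|\Big\|_2\le\sum_{i=0}^j2^{(j-i)/2}s_{2^i}
+2^{j/2}\Big\|\sup_{t\le1}|\zeta_t|\Big\|_2\le c\,2^{\gamma j}.
\]
Multiplying by $2^{-\beta j}$ with $\gamma<\beta<1$ and summing over $j$ gives b), with $b(\mu)$ in place of
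$\nabla\Lambda(\mu)$.

It remains to identify $b(\mu)$. By a) and Jensen's inequality,
$Z_n(\mu')e^{-n\Lambda(\mu)}\ge c^{-1}e^{n(\mu'-\mu)\cdot b(\mu)}$. So $b(\mu)$ is a subgradient of $\Lambda$
at $\mu$, and in particular $b$ is locally bounded. Suppose that $\mu_i\to\mu$ and $b(\mu_i)\to b'$. By
(\ref{var}) for $\mu_i$, part a) and Fatou's lemma, $\E_0[D_n^\mu|q_n-nb'|^2]\le cn^{2\gamma}$ for $n=2^j$.
Hence $n|b'-b(\mu)|\le cn^\gamma$, so that $b'=b(\mu)$. A convex function with a continuous selection of
subgradients is $C^1$, and the selection is its gradient.
\end{Proof}

We write $Q_x^\mu$ for the translate of $Q^\mu$ that starts at $x$. Without coupling,
$\Lambda(\mu)=|\mu|^2/2$. The field always makes this function flatter.

\begin{Proposition}\label{strict}
For fixed $\om$, the difference $\Lambda(\mu)-\Lambda(0)$ does not increase when $|\hat\varrho|$ is increased
pointwise. Moreover, $\Lambda(\mu)-\Lambda(0)<|\mu|^2/2$ for all $\mu\neq0$.
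\end{Proposition}

\begin{Proof}
The first claim rests on a correlation inequality of Fr\"ohlich and Park \cite{FP78}, proved with Ginibre's
duplicate variables \cite{Gi70}. We recall the argument. In case (C), $A_t(q)=\int\cos\ell(q)\,d\pi(\ell)$ with a
finite positive measure $\pi$ on linear functionals $\ell$, and $\pi$ increases with $|\hat\varrho|$. The ratio
$Z_t(\mu)/Z_t(0)$ is the mean of $\cosh(\mu\cdot q_t)$ under $Z_t(0)^{-1}e^{A_t}d\PP_0$. By interpolation it
suffices to show that $\cosh(\mu\cdot q_t)$ and $\cos\ell_0(q)$ have nonpositive covariance for each $\ell_0$.
Write two independent Brownian motions as $y\pm z$, with $y$ and $z$ independent and identically distributed.
The covariance equals
\[
-\frac{2}{Z_t(0)^2}\,\E\Big[\sinh(\mu\cdot y_t)\sinh(\mu\cdot z_t)\sin\ell_0(y)\sin\ell_0(z)\,
e^{2\int\cos\ell(y)\cos\ell(z)\,d\pi(\ell)}\Big].
\]
Expanding the exponential turns the expectation into a sum of integrals of squares. Case (R) follows by
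removing the cutoff, since the counterterm cancels in $Z_t(\mu)/Z_t(0)$ and the moment bounds of the Appendix
are uniform in $K$.

By the first claim, it is enough to prove the second in case (C). Let $\Pf=d\Gamma(k)$, and let
$H(P)=\frac12(P-\Pf)^2+d\Gamma(\om)+a(v)+a^*(v)$ be the Hamiltonian with $V=0$ at total momentum $P$. Then
$H(0)\ge\Ef$. Fourier transformation of (\ref{FK}) gives
$\langle\Omega,e^{-tH(P)}\Omega\rangle=\E_0e^{A_t+iP\cdot q_t}$. Both sides are entire in $P$, because $\Pf$ is
infinitesimally $H(0)$-bounded. The operator $L=H(0)-\Ef+i\mu\cdot\Pf$ on $D(H(0))$ is maximal accretive, and
the choice $P=-i\mu$ yields
\[
\langle\Omega,e^{-tL}\Omega\rangle\asymp e^{t(\Lambda(\mu)-\Lambda(0)-|\mu|^2/2)}.
\]
If the claim were false, this would be bounded away from zero. The mean ergodic theorem would then produce
$\Phi\ne0$ with $L\Phi=0$. From $\operatorname{Re}\langle\Phi,L\Phi\rangle=0$ we get $H(0)\Phi=\Ef\Phi$, and then
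$\mu\cdot\Pf\Phi=0$. For $n\ge1$ the set $\{\mu\cdot(k_1+\dots+k_n)=0\}$ has Lebesgue measure zero, so $\Phi$ is
a multiple of $\Omega$. But $H(0)\Omega=a^*(v)\Omega$ is nonzero and orthogonal to $\Omega$, a contradiction.
\end{Proof}

\section{The ground state as a path average}\label{S5}

We now represent the vector $\Psi(x)$ itself as a mixture of exponential vectors. This is a one-sided,
pointwise form of \cite[Theorem 5.1]{BHLMS}. Two-sided path measures attached to each $x$ appear in
\cite{HM22}. What matters for us are the bounds on the density.

\begin{Theorem}\label{rep}
$\Psi$ has a bounded continuous version, and $u>0$ everywhere. For each $x$ there is a measure $\M_x$ of total
mass $u(x)$ on paths starting at $x$, such that
\begin{equation}\label{mix}
\Psi(x)=\int\Ex(-F)\,d\M_x .
\end{equation}
The density $\rho_t$ of $\M_x$ with respect to $\PP_x$ on $\B_t$ is a continuous martingale, and
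\begin{align}
c^{-1}e^{S_t}u(q_t)^2&\le\rho_t\le c\,e^{S_t}&&(t\ge0),\label{rho1}\\
e^{S_t-\Theta\circ\theta_{t-1}}u(q_t)&\le\rho_t\le e^{S_t+\Theta\circ\theta_{t-1}}u(q_t)&&(t\ge1).\label{rho2}
\end{align}
The constant does not depend on $x$ or $t$, and (\ref{rho1}) also holds at bounded stopping times.
\end{Theorem}

\begin{Proof}
Choose $f>0$ in $L^2(\R^d)$ with $\langle\Psi,f\otimes\Omega\rangle=1$, and let $\Psi_T(x)$ be the right hand
side of (\ref{FK}) at time $T$. By the spectral theorem and the $L^2$-$L^\infty$ bound, the $\Psi_T$ converge
uniformly to a bounded continuous version of $\Psi$.

Put $d\M_{x,T}=e^{S_T}f(q_T)\,d\PP_x$, and let $\tilde F_t$ be $F_t$ evaluated on the path
$s\mapsto q_{t-s}$. By (\ref{cross}),
$S_T=S_t+S_{T-t}\circ\theta_t+\langle\tilde F_t,F_{T-t}\circ\theta_t\rangle$. So the density of $\M_{x,T}$ on
$\B_t$ is $e^{S_t}\langle\Ex(-\tilde F_t),\Psi_{T-t}(q_t)\rangle$. As $T\to\infty$ it converges in every
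$L^p(\PP_x)$, $p<\infty$, to
\[
\rho_t=e^{S_t}\langle\Ex(-\tilde F_t),\Psi(q_t)\rangle .
\]
These densities are nonnegative and consistent, and they define $\M_x$. Taking $t=1$ shows that
$\M_{x,T}(e^\Theta)$ and $\M_x(e^\Theta)$ are bounded uniformly in $x$ and $T\ge2$.

For $t\le T\le\infty$ we have $\|F_T-F_t\|\le\delta_t=(\int e^{-2\om t}\om^{-2}d\nu)^{1/2}$, and hence
$\|\Ex(-F_T)-\Ex(-F_t)\|\le\delta_te^{\Theta}$. In $\Psi_T(x)=\int\Ex(-F_T)\,d\M_{x,T}$ we may therefore replace
$F_T$ by $F_t$ at the cost of $c\delta_t$. Letting first $T\to\infty$ and then $t\to\infty$ proves (\ref{mix}).

Inserting (\ref{mix}) into the formula for $\rho_t$ gives
\[
\rho_t(q)=e^{S_t(q)}\int e^{\langle\tilde F_t(q),F(q')\rangle}\,d\M_{q_t}(q').
\]
The exponent is real. By the proof of Lemma \ref{cutlemma} its modulus is at most $\Theta(q')$, and for $t\ge1$
it is also at most $\Theta(\theta_{t-1}q)$. The second bound gives (\ref{rho2}). The first gives (\ref{rho1}),
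because $u(y)^2\le\M_y(e^\Theta)\M_y(e^{-\Theta})$. Being a Brownian martingale, $\rho$ has a continuous version.
All terms in (\ref{rho1}) are then continuous in $t$, so (\ref{rho1}) holds for all $t$ simultaneously. Finally,
$u$ is continuous and not identically zero, so $u(x)=\E_x\rho_1>0$ by (\ref{rho1}).
\end{Proof}

H\"older's inequality and (\ref{rho2}) show that for $\B_1$-measurable $G\ge0$,
\begin{equation}\label{smooth}
\M_x(G)\le c\,(\E_xG^4)^{1/4}\big(\E_xu(q_1)^2\big)^{1/2}.
\end{equation}
With $G=e^{\Theta/2}$ we obtain
\begin{equation}\label{uPsi}
u(x)\le\|\Psi(x)\|\le c\,\big(\E_xu(q_1)^2\big)^{1/2}.
\end{equation}
In particular, a bound $u\le ce^{-\varphi}$ with Lipschitz continuous $\varphi$ implies
$\|\Psi(x)\|\le ce^{-\varphi(x)}$. It is thus enough to estimate $u$, and this can be done by a hitting time.

\begin{Corollary}\label{hit}
Let $\tau$ be the hitting time of a closed ball with radius $R$ and centre $a$, $|a|\le1$. Suppose that
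$V\ge E+\Lambda(0)+\eps$ outside this ball for some $\eps>0$. Then
$u(x)\asymp\E_x[e^{S_\tau};\tau<\infty]$ outside the ball, with constants independent of $x$ and $a$.
\end{Corollary}

\begin{Proof}
We have $u(x)=\E_x\rho_{\tau\wedge t}$. By (\ref{rho1}), the event $\{\tau>t\}$ contributes at most
$ce^{-t(\Lambda(0)+\eps)}Z_t(0)\le ce^{-\eps t}$. On $\{\tau\le t\}$ we have $\rho_\tau\asymp e^{S_\tau}$, since $u$
is bounded away from zero on compact sets. Now let $t\to\infty$.
\end{Proof}

\section{Sharp bounds on the ground state}\label{S6}

\subsection{Position of the particle}

We begin with the exponential rate, for which no symmetry is needed.

\begin{Theorem}\label{rate}
Let $\alpha\in\R$ satisfy $\Eb:=\alpha+\Ef-E>0$, and put
\[
h(x)=\max\{\mu\cdot x:\ \Lambda(\mu)\le\alpha-E\}.
\]
\begin{itemize}
\item[a)] If $\liminf_{|x|\to\infty}V(x)\ge\alpha$, then $\|\Psi(x)\|\le c_\eps e^{-(1-\eps)h(x)}$ for all
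$\eps\in(0,1)$ and all $x$.
\item[b)] If $\limsup_{|x|\to\infty}V(x)\le\alpha$, then $\|\Psi(x)\|\ge c_\eps^{-1}e^{-(1+\eps)h(x)}$ for all
$\eps>0$ and all $x$.
\item[c)] $h(x)>\sqrt{2\Eb}\,|x|$ for all $x\ne0$.
\end{itemize}
In particular, if $V(x)\to\alpha$, then $\log\|\Psi(x)\|/h(x)\to-1$ as $|x|\to\infty$.
\end{Theorem}

\begin{Proof}
The set $\mathcal K=\{\Lambda\le\alpha-E\}=\{\Lambda-\Lambda(0)\le\Eb\}$ is compact and convex. By Proposition
\ref{strict}, its interior contains the closed ball of radius $\sqrt{2\Eb}$ about $0$. This proves c).

a) Choose $R$ such that $V\ge\alpha-\eps\Eb$ for $|x|\ge R$, and let $\tau$ be the hitting time of
$\{|x|\le R\}$. For $\mu\in(1-\eps)\mathcal K$, convexity gives $\Lambda(\mu)\le\alpha-E-\eps\Eb$. Hence for $|x|>R$,
\[
e^{S_\tau}\le e^{A_\tau-\tau\Lambda(\mu)}=D_\tau^{-\mu}e^{\mu\cdot(q_\tau-x)}\le c\,D_\tau^{-\mu}e^{-\mu\cdot x}.
\]
By Theorem \ref{drift} a), $\E_x[D^{-\mu}_\tau;\tau<\infty]\le c$. Corollary \ref{hit} now gives
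$u(x)\le ce^{-\mu\cdot x}$, uniformly in $\mu\in(1-\eps)\mathcal K$. We optimize over $\mu$ and use (\ref{uPsi}).

b) Here $V$ belongs to the Kato class. For $|y-z|\le2$, the Cauchy-Schwarz inequality gives
\[
\E_y\big[e^{S_1-\Theta};|q_1-z|\le1\big]\ge\frac{\PP_y(|q_1-z|\le1)^2}{\E_ye^{\Theta-S_1}}\ge c^{-1}.
\]
By (\ref{rho2}) this implies $u(y)\ge c^{-1}\inf_{|y'-z|\le1}u(y')$. Iterating along a line to the origin, we
obtain the crude bound $u(y)\ge c^{-1}e^{-c|y|}$.

By compactness of the sphere, it suffices to prove $\liminf|x|^{-1}\log u(x)\ge-h(\ee)$ along sequences with
$|x|\to\infty$ and $x/|x|\to\ee$. Let $\mu$ maximize $\mu\cdot\ee$ on $\mathcal K$. Then
$\Lambda(\mu)=\alpha-E>\Lambda(0)$, and $\nabla\Lambda(\mu)=b\ee$ with some $b>0$. Fix $\delta\in(0,1)$, put
$t=(1-\delta)|x|/b$, and consider the event
\[
B=\{|q_s|\ge\delta|x|/2\ \text{ for all }s\le t,\quad|q_t|\le2\delta|x|\}.
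\]
Under $Q_x^{-\mu}$ the path has velocity $-b\ee$, so $Q_x^{-\mu}(B)\to1$ by Theorem \ref{drift} b). For large
$|x|$, paths in $B$ satisfy $V(q_s)\le\alpha+\delta$ for $s\le t$, and therefore
$e^{S_t}\ge D_t^{-\mu}e^{\mu\cdot(q_t-x)-\delta t}$. By (\ref{rho1}) and the crude bound,
\[
u(x)\ge c^{-1}\E_x\big[e^{S_t}u(q_t)^2;B\big]\ge c^{-1}Q_x^{-\mu}(B)\,e^{-\mu\cdot x-c\delta|x|},
\]
with $c$ independent of $\delta$. We let $|x|\to\infty$ and then $\delta\to0$.
\end{Proof}

In \cite[Theorem 6.9 b)]{BHLMS} an unspecified rate is obtained in case (C), under the condition
$\alpha>E+\int\om^{-1}d\nu$. This condition implies ours, because $A_t\le t\int\om^{-1}d\nu$. For $V\to\alpha$,
\cite[Theorem 1.1]{HM22} gives every rate below $\sqrt{2\Eb}$, and by c) this is never optimal for the ground
state. So the field improves localization by more than its effect on the binding energy. Indeed, by
Proposition \ref{strict}, $h$ is nondecreasing in the coupling even when $\Eb$ is held fixed.

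For a rotation invariant field we can determine $\|\Psi(x)\|$ up to a constant factor. The potential need not
be radial, and the short range case $\lambda=0$ is included.

\begin{Theorem}\label{prefactor}
Let $\om$ and $|\hat\varrho|$ be radial, and let $E<\Ef$. Suppose that
$V(x)=-\lambda/|x|+O(|x|^{-1-\delta})$ as $|x|\to\infty$, with $\lambda\in\R$ and $\delta>0$. Define $m>0$ and
$b>0$ by $\Lambda(m\ee_1)=-E$ and $\nabla\Lambda(m\ee_1)=b\ee_1$, where $\ee_1$ is a unit vector. Then
\[
\|\Psi(x)\|\asymp u(x)\asymp|x|^{\frac\lambda b-\frac{d-1}2}\,e^{-m|x|}\qquad(|x|\ge1).
\]
\end{Theorem}

\begin{Proof}
By (\ref{uPsi}) it suffices to estimate $u(x)$ for large $|x|$. After decreasing $\delta$, we may assume that
$\delta<1$ and that the error term is $o(|x|^{-1-\delta})$. For $R\ge2$ put
$U_\pm(r)=-\lambda/r\pm r^{-1-\delta}$ if $r\ge R$, and $U_\pm(r)=U_\pm(R)$ if $r\le R$. Then
\begin{equation}\label{Ubound}
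|U_\pm(r)|\le\frac{c}{R+r},\qquad|U_\pm'(r)|\le\frac{c}{(R+r)^2}\quad(r\neq R),
\end{equation}
with $c$ independent of $R$. Let $S^\pm_t=A_t+Et-\int_0^tU_\pm(|q_s|)\,ds$. We take $R$ so large that
$\sup|U_\pm|<\Ef-E$ and
\[
U_-(|y|)\le V(y+a)\le U_+(|y|)\qquad(|y|\ge R,\ |a|\le1).
\]
By (\ref{Dtheta}) there is then $\eps>0$ with
\begin{equation}\label{kill}
\sup_y\E_y\,e^{S^\pm_t+\Theta}\le ce^{-\eps t}.
\end{equation}
One further largeness condition on $R$ will be imposed in Step 3.

\smallskip\noindent\emph{Step 1: Reduction to radial potentials.}
Let $\tau$ be the hitting time of $\{|y|\le R\}$. By rotation invariance,
$\E_y[e^{S^\pm_\tau};\tau<\infty]$ is a function $w_\pm(|y|)$. Corollary \ref{hit} and the translation invariance
of $A$ give $c^{-1}w_+(|x-a|)\le u(x)\le c\,w_-(|x-a|)$ for $|a|\le1$ and $|x|>R+1$. We take $a=-sx/|x|$ and
average over $s\in[0,1]$. With $r=|x|$ this yields
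\begin{equation}\label{step1}
c^{-1}\int_r^{r+1}w_+(s)\,ds\le u(x)\le c\int_r^{r+1}w_-(s)\,ds .
\end{equation}
From now on we fix one sign and write $U$, $S^U$ and $w$.

\smallskip\noindent\emph{Step 2: Time reversal.}
Let $G(y)=\int_0^\infty\E_y[e^{S^U_t};|q_t|\le1]\,dt$. For $|z|=R$ the two integrals
$\int_0^\infty\E_z[e^{S^U_t\pm\Theta};|q_t|\le1]\,dt$ are positive, finite by (\ref{kill}), and independent of
$z$. So (\ref{cut}) and the strong Markov property at $\tau$ give $G(y)\asymp w(|y|)$ for $|y|\ge R$.

Let $\Sigma_r=\{r\le|y|\le r+1\}$. By reversibility of Brownian motion,
\[
\int_{\Sigma_r}G(y)\,dy=\int_{|z|\le1}dz\int_0^\infty\E_z\big[e^{S^U_t};q_t\in\Sigma_r\big]\,dt .
\]
We cut the path at the first time $\sigma_r$ at which $|q_t|=r$. Uniformly in $r$ and $|y|=r$, we have
$\int_0^\infty\E_y[e^{S_t^U\pm\Theta};q_t\in\Sigma_r]\,dt\asymp1$. Here the upper bound is (\ref{kill}). The lower
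bound follows from the Cauchy-Schwarz inequality, since $\PP_y(q_t\in\Sigma_r)\ge c^{-1}$ for $t\le1$. Hence
\begin{equation}\label{step2}
r^{d-1}\int_r^{r+1}w(s)\,ds\asymp\int_{|z|\le1}\E_z\big[e^{S^U_{\sigma_r}}\big]\,dz .
\end{equation}

\smallskip\noindent\emph{Step 3: A radial drift.}
With $dO$ the normalized Haar measure on the orthogonal group, put
\[
\phi(z)=\int e^{m\,z\cdot O\ee_1}\,dO\asymp(1+|z|)^{-\frac{d-1}2}e^{m|z|}.
\]
Let $\bar Q_z$ be the law of $z+Oq$, where $q$ has law $Q^{m\ee_1}$ and $O$ is independent of $q$ with law
$\phi(z)^{-1}e^{m\,z\cdot O\ee_1}dO$. By Theorem \ref{drift} a), on $\B_\sigma\cap\{\sigma<\infty\}$,
\begin{equation}\label{Qbar}
\frac{d\bar Q_z}{d\PP_z}\asymp e^{A_\sigma+E\sigma}\,\frac{\phi(q_\sigma)}{\phi(z)} .
\end{equation}
Let $B\in\B_t$ with $t\ge1$. We apply (\ref{Qbar}) at $\sigma+t$, cut at $\sigma$ with (\ref{cut}), and apply
(\ref{Qbar}) to both pieces. Since $\bar Q_y(e^{2\Theta})\le c$, we obtain
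\begin{equation}\label{qM}
\bar Q_z(\sigma<\infty,\ \theta_\sigma q\in B)\le c\,\bar Q_z(\sigma<\infty)\sup_y\bar Q_y(e^\Theta1_B)
\le c_1\bar Q_z(\sigma<\infty)\sup_y\bar Q_y(B)^{1/2}.
\end{equation}
This extends to increasing unions of such events $B$, and $c_1$ does not depend on $R$.

Consider the continuous additive functional
\[
Y_t=\int_0^tU(|q_s|)\,ds-\frac1b\int_{|q_0|}^{|q_t|}U(s)\,ds .
\]
We claim that for large $R$,
\begin{equation}\label{Ymom}
\sup_z\bar Q_z\big(e^{\sup_t|Y_t|}\big)<\infty .
\end{equation}
Put $r_t=|z|+bt$ and $\ee=O\ee_1$. Then $0\le r_t-|z+bt\ee|\le|z|-z\cdot\ee$. The right hand side is tight,
uniformly in $z$, because $e^{m(|z|-z\cdot\ee)/2}$ has mean $e^{m|z|/2}\phi(z/2)/\phi(z)\le c$. Together with
Theorem \ref{drift} b), this shows that
\[
X=\sup_t\,(1+t)^{-\beta}\big||q_t|-r_t\big|
\]
is tight under $\bar Q_z$, uniformly in $z$. Fix $X_0$, and let $R$ be so large that
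$X_0(1+t)^\beta\le(R+bt)/2$ for all $t$. The functional $Y_t$ vanishes if $|q_s|$ is replaced by $r_s$. On
$\{X\le X_0\}$, (\ref{Ubound}) therefore gives
\[
\sup_t|Y_t|\le cX_0\Big(\int_0^\infty\frac{(1+s)^\beta}{(R+bs)^2}\,ds+\sup_s\frac{(1+s)^\beta}{R+bs}\Big)
\le cX_0R^{\beta-1},
\]
with $c$ independent of $R$. Hence the event $B=\{|Y_t|=1\text{ for some }t\}$ satisfies
$\sup_z\bar Q_z(B)\to0$ as $R\to\infty$. We fix $R$ such that $c_1\sup_z\bar Q_z(B)^{1/2}\le e^{-2}$. As in the
proof of Khas'minskii's lemma, we now iterate: applying (\ref{qM}) at the successive times at which $Y$ has moved
by $1$, we get $\bar Q_z(\sup_t|Y_t|>j)\le e^{-2j}$ for all integers $j\geq 0$. This proves (\ref{Ymom}).

\smallskip\noindent\emph{Step 4: Conclusion.}
Since $b>0$, $\sigma_r$ is finite $\bar Q_z$-almost surely. By (\ref{Ymom}) and Jensen's inequality,
$\bar Q_z(e^{-Y_{\sigma_r}})\asymp1$. For $|z|\le1$, (\ref{Qbar}) now gives
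\[
\E_z\big[e^{S^U_{\sigma_r}}\big]\asymp\frac{1}{\phi(r\ee_1)}\exp\Big(-\frac1b\int_{|z|}^rU(s)\,ds\Big)\,
\bar Q_z\big(e^{-Y_{\sigma_r}}\big)\asymp r^{\frac{d-1}2+\frac\lambda b}\,e^{-mr}.
\]
This holds for both signs. Inserting it into (\ref{step2}) and (\ref{step1}) completes the proof.
\end{Proof}

Without the field one has $b=m=\sqrt{2\Eb}$, and the formula reduces to the classical one for Coulomb tails. With
the field, the Coulomb exponent is determined by the velocity $b$ of the dressed particle. We do not prove that
the ratio of the two sides in Theorem \ref{prefactor} converges along rays.

\subsection{Number of bosons}

Let $K=\infty$ in case (C), and let $K$ be large but finite in case (R). Put
\[
C_K=\int_{|k|\le K}\frac{d\nu}{\om^2},\qquad
M_K(t)=\frac1{C_K}\int_{|k|\le K}k\otimes k\;\frac{e^{-\om t}}{\om}\,d\nu .
\]
In case (C) we write $M=M_\infty$ and define
\[
\kappa=\int_0^\infty\tr\sqrt{M(t)}\,dt\ \in(0,\infty],
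\]
where the integrand is read as $\infty$ if $\tr M(t)=\infty$. For instance, $\kappa$ is finite if
$\int k^2d\nu<\infty$ and $\om$ is bounded away from zero on the support of $\nu$.

Both theorems below start from (\ref{mix}), which says that
$\Psi^{(n)}(x)=(-1)^n(n!)^{-1/2}\int F^{\otimes n}d\M_x$. For lower bounds we test this against the cloud
$\varphi=1_{\{|k|\le K\}}v_x/\om$ of a particle at rest at $x$. We have $\|\varphi\|^2=C_K$ and
$\langle\varphi,F\rangle=C_K(1-I)$, where
\[
I=\int_0^\infty\psi(t,q_t-x)\,dt,\qquad
\psi(t,y)=\frac1{C_K}\int_{|k|\le K}(1-\cos k\cdot y)\frac{e^{-\om t}}{\om}\,d\nu\le\frac12\,y\cdot M_K(t)y .
\]
Consequently
\begin{equation}\label{sandwich}
C_K^{n/2}\,\M_x\big((1-I)^n\big)\le\sqrt{n!}\,\|\Psi^{(n)}(x)\|\le\M_x\big(\|F\|^n\big).
\end{equation}
We also need a Gaussian estimate, whose proof is given in the Appendix.

\begin{Lemma}\label{gauss}
Let $N(t)$, $t>0$, be a smooth nonincreasing family of positive definite matrices. For $L\ge1$ put
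\[
G_{N,L}=\exp\Big(-\frac12\int_0^L(q_t-q_0)\cdot N(t)(q_t-q_0)\,dt\Big)\,1_{\{\sup_{t\le L}|q_t-q_0|\le1\}}.
\]
Then $\E_xG_{N,L}\ge\exp\big(-\frac12\int_0^L\tr\sqrt{N(t)}\,dt-cL\big)$, where $c$ depends only on $d$.
\end{Lemma}

\begin{Theorem}\label{numC}
In case (C), $\lim_{n\to\infty}(n!\,p_n)^{1/n}=C_\varrho$. If $\int|x|^4\|\Psi(x)\|^2dx<\infty$, then
\[
\lim_{n\to\infty}\frac1{\sqrt n}\log\frac{n!\,p_n}{C_\varrho^n}=-\kappa .
\]
\end{Theorem}

By Theorem \ref{rate} a), the moment condition holds whenever $\liminf_{|x|\to\infty}V(x)>E-\Ef$. In particular
it holds for all confining potentials.
\medskip

\begin{Proof}
\emph{Upper bound.} This part does not use the moment condition. Computing the variance of $e^{-ik\cdot q_t}$
with respect to $\om e^{-\om t}dt$, we find $\|F\|^2=C_\varrho(1-J_\infty)$, where
\[
J_L=\frac1{C_\varrho}\int\frac{d\nu}{\om}\ \min_{a\in\mathbb C}\int_0^Le^{-\om t}\,|e^{-ik\cdot q_t}-a|^2\,dt .
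\]
So $\|F\|^n\le C_\varrho^{n/2}e^{-nJ_L/2}$ for every $L\ge1$, and $J_L$ depends only on the increments. By
(\ref{sandwich}), (\ref{rho2}) and Minkowski's inequality,
\[
\sqrt{n!\,p_n}\le c\,C_\varrho^{n/2}\,\E_0\big[e^{-nJ_L/2}\,\Xi^{1/2}\big],\qquad
\Xi=\int e^{2S_L(x+q)}u(x+q_L)^2\,dx .
\]
Substituting $y=x+q_L$ and reversing time gives
$\|\Xi\|_{L^r(\PP_0)}\le\sup_y\|e^{2S_L}\|_{L^r(\PP_y)}<\infty$ for all $1\le r<\infty$. Hence for every $p>1$,
\begin{equation}\label{upperp}
n!\,p_n\le c_{p,L}\,C_\varrho^n\,\big(\E_0e^{-nJ_L/2}\big)^{2/p}.
\end{equation}

Fix $R>0$ and a partition $0=t_0<\dots<t_j=L$. Fill each $[t_{i-1},t_i]$ with
$\lfloor(t_i-t_{i-1})\sqrt n/R\rfloor$ consecutive intervals of length $l=R/\sqrt n$. We decrease $J_L$ by
minimizing over $a$ on each of these intervals separately and by replacing $e^{-\om t}$ with $e^{-\om t_i}$. The
resulting contributions to $nJ_L$ are independent. By Brownian scaling, each has the law of
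\[
\frac{R^2}{C_\varrho}\int\frac{e^{-\om t_i}}{\om}\ \frac1l\,\min_a\int_0^1\big|e^{-i\sqrt l\,k\cdot q_s}-a\big|^2ds\ d\nu .
\]
By Fatou's lemma, the lower limit of this expression as $n\to\infty$ is at least
$R^2\int_0^1(q_s-\bar q)\cdot M(t_i)(q_s-\bar q)\,ds$, where $\bar q=\int_0^1q_s\,ds$. In one dimension the
covariance of $q-\bar q$ has the nonzero eigenvalues $\pi^{-2},(2\pi)^{-2},\dots$, so that
$\E_0\exp(-\frac{a^2}2\int_0^1(q_s-\bar q)^2ds)=(a/\sinh a)^{1/2}$. It follows that
\[
\limsup_{n\to\infty}\frac1{\sqrt n}\log\E_0e^{-nJ_L/2}\le
\sum_i\frac{t_i-t_{i-1}}{2R}\,\log\det\frac{R\sqrt{M(t_i)}}{\sinh\big(R\sqrt{M(t_i)}\big)},
\]
where a term is $-\infty$ if $\tr M(t_i)=\infty$. As $R\to\infty$, the right hand side tends to
$-\frac12\sum_i(t_i-t_{i-1})\tr\sqrt{M(t_i)}$. We insert this into (\ref{upperp}), let $p\downarrow1$, refine the
partition and let $L\to\infty$. The result is $\limsup n^{-1/2}\log(n!\,p_n/C_\varrho^n)\le-\kappa$.

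\smallskip\noindent\emph{Lower bound.}
Let $\bar\psi(t)=C_\varrho^{-1}\int\om^{-1}e^{-\om t}d\nu$, so that $\int_0^\infty\bar\psi\,dt=1$. Since $\nu$ is
absolutely continuous, $\psi(t,y)<2\bar\psi(t)$ for all $y$, and $\psi(t,y)\to\bar\psi(t)$ as $|y|\to\infty$. Thus
$\sup_y\psi(t,y)<2\bar\psi(t)$, and there is $\delta>0$ such that $0\le I\le2-\delta$ for all paths. For each
$\eps>0$ we can therefore find $\eta>0$ with
\begin{equation}\label{sign}
(1-I)^n\ge e^{-(1+\eps)nI}-2e^{-\eta n}.
\end{equation}
This disposes of the sign for odd $n$. A path that stays close to $x$ for a long time has small $I$. By
(\ref{rho1}) we conclude that $\M_x(I\le\eps')>0$ for all $x$ and all $\eps'>0$. With (\ref{sandwich}) and
(\ref{sign}), this gives $\liminf(n!\,p_n)^{1/n}\ge C_\varrho$ and proves the first claim.

For the second claim we may assume $\kappa<\infty$. By (\ref{sandwich}) and (\ref{sign}) it remains to show that
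\begin{equation}\label{Laplace}
\liminf_{s\to\infty}s^{-1/2}\log\inf_{|x|\le1}\M_x(e^{-sI})\ge-\kappa/2 .
\end{equation}
Let $|x|\le1$, $L=\eps\sqrt s\geq 1$ and $G=G_{sM,L}$. Put $W=\int_0^L(V^+1_{\{|\cdot|\le2\}})(q_t)\,dt$. By
(\ref{rho2}), $A_L\ge0$, H\"older's inequality and Lemma \ref{gauss}, we have for $p>1$
\begin{equation}\label{MG}
\M_x(G)\ge e^{-cL}\,\E_x[e^{-W}G]\ge e^{-cL}\frac{(\E_xG^{1/p})^p}{(\E_xe^{W/(p-1)})^{p-1}}
\ge\exp\Big(-\frac\kappa2\sqrt{ps}-c_pL\Big).
\end{equation}
To control times beyond $L$, let $f_t(y)=\E_y[e^{S_t}u(q_t)|q_t|^2]$. By (\ref{FK}) and the moment condition,
$\|f_t\|_2\le\|f_0\|_2<\infty$. By (\ref{cut}), $f_{t+1}(y)\le c\,\E_y[e^{S_1}f_t(q_1)]\le c\|f_t\|_2$. For
$t\le1$ and $|y|\le2$, $f_t(y)$ is bounded because $u$ is. So $f_t(y)\le c$ for all $t\ge0$ and $|y|\le2$, and
\[
\M_x\big(G\,|q_{L+t}|^2\big)\le c\,\E_x\big[Ge^{S_L}f_t(q_L)\big]\le c\,\M_x(G).
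\]
Jensen's inequality for the normalized measure $G\,d\M_x/\M_x(G)$ now yields
\[
\M_x(e^{-sI})\ge\M_x(G)\exp\Big(-cs\int_L^\infty\tr M(t)\,dt\Big).
\]
The function $\sqrt{\tr M(t)}$ is decreasing and integrable, so $\tr M(t)=o(t^{-2})$. The last exponent is
therefore $o(\sqrt s)$. We use (\ref{MG}) and let $s\to\infty$, $\eps\to0$ and $p\downarrow1$, in this order. This
proves (\ref{Laplace}).
\end{Proof}

In \cite[Example 6.1]{BHLMS} it is shown that $p_n\le e^{C_\varrho}C_\varrho^n/n!$. A lower bound with a
constant $D\le C_\varrho$ in place of $C_\varrho$ is given there when the pair potential has a sign. Theorem
\ref{numC} needs no sign condition. It shows that $C_\varrho$ is the correct constant, and that the upper bound is
nevertheless too large by a stretched exponential factor. Note that $\kappa$ depends neither on $V$ nor on the
coupling constant.

In the renormalized model $C_\varrho$ is infinite, and the tail changes its form.

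\begin{Theorem}\label{numR}
In case (R), $(n!\,p_n)^{1/n}=2\pi g^2(\log n-\log\log n)+O(1)$ as $n\to\infty$.
\end{Theorem}

\begin{Proof}
We have $C_K=2\pi g^2\log K+O(1)$. Take $K=c_2n/\log n$, with $c_2$ so large that $4n/C_K\le c_0K$ for large $n$.
We must show that $(n!\,p_n)^{1/n}=C_K+O(1)$.

Put $\Xi_K=\|1_{\{|k|>K\}}F_1\|^2$. Since $\|F-F_1\|\le c$, we have $\|F\|^2\le C_K+c+2\Xi_K$, and thus
$\|F\|^n\le(C_K+c)^{n/2}e^{n\Xi_K/C_K}$. By (\ref{sandwich}), (\ref{smooth}) and (\ref{UVtail}),
\[
n!\,p_n\le c\,(C_K+c)^n\int\E_xu(q_1)^2\,dx\le c\,(C_K+c)^n .
\]
This is the upper bound.

Outside a fixed ball $\nu$ is rotation invariant, and the spherical mean of $1-\cos k\cdot y$ is at most $5/4$.
So $0\le I\le3/2$ for large $n$, and $(1-I)^n\ge e^{-2nI}-2^{1-n}$. The times $t\ge1$ contribute at most $c/C_K$
to $I$. Hence $e^{-2nI}\ge e^{-cn/C_K}G^2$ with $G=G_{nM_K,1}$. Since
$\tr M_K(t)\le c\,C_K^{-1}\min\{K^3,t^{-3}\}$, Lemma \ref{gauss} gives
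\[
\E_xG\ge\exp\big(-c\sqrt{nK/C_K}-c\big)\ge e^{-cn/\log n}.
\]
For $|x|\le1$, the Cauchy-Schwarz inequality and (\ref{rho1}) show that
\[
(\E_xG)^2\le\M_x(G^2)\,\E_x\Big[\rho_1^{-1};\ \sup_{t\le1}|q_t|\le2\Big]\le c\,\M_x(G^2).
\]
By (\ref{sandwich}) we conclude that $n!\,p_n\ge C_K^ne^{-cn/\log n}$ for large $n$. Therefore
$(n!\,p_n)^{1/n}\ge C_K(1-c/\log n)\ge C_K-c$.
\end{Proof}

For comparison, Hiroshima and Matte \cite{HM22} proved that $\sum_ne^{rn}p_n<\infty$ for all $r$ in case (R).
Theorem \ref{numR} gives the actual speed of decay. It also shows that no bound of the form $p_n\le c^n/n!$
survives the removal of the cutoff.

\section{Appendix}

\subsection{Moment bounds in the renormalized model}

We complete the proof of Lemma \ref{cutlemma} in case (R). The use of It\^o's formula for this purpose goes back
to Nelson and was developed in \cite{GHL14,MM18}, where closely related estimates can be found.

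Put $\om_1=\om+k^2/2$. Under $\PP_0$,
\[
\om_1\int_0^te^{-\om s-ik\cdot q_s}ds=1-e^{-\om t-ik\cdot q_t}-i\int_0^te^{-\om s-ik\cdot q_s}\,k\cdot dq_s .
\]
The real and imaginary parts of the stochastic integral have quadratic variation at most
$k^2/(2\om)\le|k|/2$, so their suprema have Gaussian tails. Hence
$\|\vartheta(k)\|_p\le c\sqrt p\,|k|^{-3/2}$ for $|k|\ge1$ and $p\ge1$, with norms taken in $L^p(\PP_0)$. For
$K\ge1$, Minkowski's inequality gives
\[
\Big\|\int_{|k|>K}\vartheta^2\,d\nu\Big\|_p\le\frac{cp}{K},\qquad
\Big\|\int_{|k|>K}\frac{\vartheta}{\om}\,d\nu\Big\|_p\le c\sqrt{\frac pK}.
\]
Summing the exponential series, we obtain (\ref{UVtail}) from the first bound. Now let
$X=\int(\vartheta+e^{-\om}/\om)\,\om^{-1}d\nu$. For each $K$, this variable differs from the integral in the second
bound by a bounded amount. Since $K$ is arbitrary, $\E_0e^{pX^2}<\infty$ for all $p$. By time reversal the same
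holds with $\tilde\vartheta$ in place of $\vartheta$.

It remains to treat the action. The process $\Gamma_s(k)=\int_0^se^{-\om(s-r)+ik\cdot(q_s-q_r)}dr$ satisfies
$d\Gamma_s=(1-\om_1\Gamma_s)\,ds+i\Gamma_s\,k\cdot dq_s$, and
$A_t^{(K)}=\int_{|k|\le K}\int_0^t\Gamma_s\,ds\,d\nu$. Therefore
\[
A_t^{(K)}-tE_K=-\int_{|k|\le K}\frac{\Gamma_t}{\om_1}\,d\nu+\int_0^t\beta_s^K\cdot dq_s,\qquad
\beta^K_s=\int_{|k|\le K}\frac{ik\,\Gamma_s}{\om_1}\,d\nu\in\R^3 .
\]
The first term is bounded by $\int(\om\om_1)^{-1}d\nu<\infty$ and converges uniformly as $K\to\infty$. Next,
$|k|/\om_1\le c/\om$, so $\sup_K|\beta_s^K|\le c\int|\Gamma_s|\,\om^{-1}d\nu$. By time reversal of $[0,s]$, this is
stochastically dominated by $cX$. By Jensen's inequality, $\int_0^t|\beta_s^K|^2ds$ then has all exponential
moments, uniformly in $K\le\infty$. By the exponential martingale inequality, so does the supremum of the modulus
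of the stochastic integral over $[0,t]$. Finally, $\beta^K\to\beta^\infty$ in $L^2([0,t]\times\PP_0)$ by dominated
convergence. Thus $A^{(K)}_t-tE_K$ converges locally uniformly in probability, and
$\sup_{s\le t}|A^{(K)}_s-sE_K|$ has all exponential moments, uniformly in $K$. In particular
$\E_0e^{p\Theta}<\infty$ for all $p$. \hspace*{\fill}$\Box$

\subsection{Proof of Lemma \ref{gauss}}

We may take $x=0$. Replacing $N(t)$ by $N(t+\eps)$ and letting $\eps\downarrow0$ at the end, we may also assume
that $N$ is smooth on $[0,L]$. The matrix $T(t)=\sqrt{N(t)}$ is smooth, and $T'\le0$ because the square root is
operator monotone. It\^o's formula gives
\[
-\int_0^LTq_t\cdot dq_t=-\frac12\,q_L\cdot T(L)q_L+\frac12\int_0^L\big(q_t\cdot T'q_t+\tr T\big)\,dt
\le\frac12\int_0^L\tr T\,dt .
\]
The Girsanov density of the linear drift $-T(t)q_t$ has expectation one. Hence
\[
\E_0\exp\Big(-\frac12\int_0^Lq_t\cdot Nq_t\,dt\Big)\ge\exp\Big(-\frac12\int_0^L\tr T\,dt\Big).
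\]
The probability measure proportional to $\exp(-\frac12\int_0^Lq_t\cdot Nq_t\,dt)\,d\PP_0$ is a centred Gaussian
measure whose covariance is dominated by that of $\PP_0$. By Anderson's inequality \cite{An55}, it gives every
closed symmetric convex set at least the mass that $\PP_0$ does. Since
$\PP_0(\sup_{t\le L}|q_t|\le1)\ge e^{-cL}$ for $L\ge1$, the lemma follows. \hspace*{\fill}$\Box$

\end{document}
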